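# Optimal Complexity of Incremental Methods for Weakly Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incremental subgradient, proximal point, and prox-linear methods for minimizing an average of $m$ Lipschitz weakly convex functions. Li, Zhu, So, and Lee showed that these methods reach an $\varepsilon$-nearly stationary point in $O(m\varepsilon^{-4})$ component steps. We prove that $O(\varepsilon^{-4}+m\varepsilon^{-2})$ steps suffice when the components are reshuffled in every epoch. For $m=O(\varepsilon^{-2})$, this makes the reshuffled subgradient method optimal among all first-order methods. We give matching lower bounds for both the reshuffled and the cyclic order. We also show that the dependence on $m$ persists when the best inner iterate may be returned: with a constant stepsize and $m\asymp\varepsilon^{-p}$, $2<p<5$, the complexity is of exact order $m\varepsilon^{-2}/\log m$. For convex components, our analysis gives the rate $O(m^{-1/4}K^{-3/4}+(mK)^{-1/2})$ after $K$ epochs, which closes a gap left by Koren, Livni, Mansour, and Sherman.

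## 1. Introduction

Consider the finite-sum problem

$$
\min_{x\in\mathcal C}\ f(x)=\frac1m\sum_{i=1}^m f_i(x), \tag{1.1}
$$

where $m\ge2$, the set $\mathcal C\subseteq\mathbb R^n$ is nonempty, closed, and convex, and each $f_i$ is $L$-Lipschitz and $\tau$-weakly convex. The latter means that $f_i+\frac\tau2\|\cdot\|^2$ is convex. Robust phase retrieval and robust matrix sensing on bounded sets are standard examples [1]. We write $f^\star=\inf_{\mathcal C}f$ and let $\Delta$ be an upper bound on $f(x_0)-f^\star$.

An incremental method uses one component per step and visits every component once per epoch. Li, Zhu, So, and Lee [1] proved that three such methods find an $\varepsilon$-nearly stationary point in $O(\varepsilon^{-4})$ epochs. With a tuned stepsize, their recursion gives $O(mN_\varepsilon)$ steps, where

$$
N_\varepsilon:=\frac{\tau\Delta L^2}{\varepsilon^4}.
$$

Sampling with replacement needs only $O(N_\varepsilon)$ steps [4]. This paper determines how much of the factor $m$ is necessary.

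### 1.1. Main contributions

We show that under random reshuffling all three methods need only

$$
O\!\left(\frac{\tau\Delta L^2}{\varepsilon^4}+\frac{m\tau\Delta}{\varepsilon^2}\right) \tag{1.2}
$$

steps (Theorem 1). The assumptions and the updates are those of [1]. As there, stationarity is measured at the ends of epochs. The same argument gives the tight rate for the averaged iterate in the convex case (Theorem 2).

We then prove that (1.2) is tight in all five parameters, and that the cyclic order does need $\Omega(mN_\varepsilon)$ steps (Theorem 3). Thus the bound of [1] cannot be improved for the cyclic order. These lower bounds hold in dimension three, for every stepsize sequence in $(0,1/(2\tau)]$ that is fixed in advance.

Finally, one might hope that some inner iterate is nearly stationary after $O(N_\varepsilon)$ steps, whatever $m$ is. Theorem 4 refutes this for constant stepsizes and identifies the true order.

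| Setting | Order | Previous bounds | This paper |
|---|---|---|---|
| Weakly convex, number of steps | cyclic | $O(mN_\varepsilon)$ [1] | $\Omega(mN_\varepsilon)$ |
| Weakly convex, number of steps | reshuffled | $O(mN_\varepsilon)$, by the proof in [1] | $\asymp N_\varepsilon+m\tau\Delta/\varepsilon^2$ |
| Convex, error of the average after $K$ epochs | reshuffled | $O(m^{-1/4}K^{-1/2})$ and $\Omega(m^{-1/4}K^{-3/4}+(mK)^{-1/2})$ [6] | $O(m^{-1/4}K^{-3/4}+(mK)^{-1/2})$ |

*Table 1. Comparison with earlier results.*

### 1.2. Related works

**Cyclic methods.** Rates for convex components are due to Nedić and Bertsekas [2] for the subgradient method and to Bertsekas [3] for the proximal point method. The work [1] treats weakly convex components. To our knowledge, it gives the best previous bound for (1.1) when components are sampled without replacement.

**Reshuffling with nonsmooth components.** The closest work is that of Koren, Livni, Mansour, and Sherman [6], whose convex bounds appear in Table 1. Liu and Zhou [7] extended the upper bound to the last iterate. Both upper bounds need $\sqrt m$ times as many steps as sampling with replacement. Our construction in Section 5 borrows two ideas from [6]: the iterate records which components have been visited, and a norm penalty acts on coordinates associated with them. Josz, Lai, and Li [8] study reshuffling for locally Lipschitz functions by tracking a continuous-time flow.

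**Reshuffling with smooth components.** Much more is known in this case; see Mishchenko, Khaled, and Richtárik [9]. Liu [10] recently proved that reshuffling dominates sampling with replacement for smooth convex problems. The works [11, 12] allow a nonsmooth regularizer but keep the components smooth, and their updates differ from those studied here.

**Stochastic methods and oracle lower bounds.** Davis and Drusvyatskiy [4] proved the $O(N_\varepsilon)$ bound for sampling with replacement. We follow them in using the Moreau envelope as a Lyapunov function. Li and Pan [5] proved that every randomized first-order method needs $\Omega(N_\varepsilon)$ queries, provided that $\varepsilon\le\frac1{512}\min\{L,\sqrt{\tau\Delta}\}$ and $\Delta\le\frac{L^2}{\tau}\exp\big(\frac{L^2}{200\varepsilon^2}\big)$.

## 2. Preliminaries

### 2.1. Weak convexity and the Moreau envelope

The subdifferential of a $\tau$-weakly convex function $f$ is $\partial f(x)=\partial(f+\frac\tau2\|\cdot\|^2)(x)-\tau x$. It satisfies

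$$
f(y)\ge f(x)+\langle g,y-x\rangle-\frac\tau2\|y-x\|^2\qquad\text{for all } g\in\partial f(x). \tag{2.1}
$$

For $0<\gamma<1/\tau$, the Moreau envelope is

$$
f_\gamma(x)=\min_{y\in\mathcal C}\Big\{f(y)+\frac1{2\gamma}\|y-x\|^2\Big\},
$$

and $P_\gamma(x)$ denotes the minimizer. Strong convexity of this subproblem gives

$$
f(w)+\frac{\|w-x\|^2}{2\gamma}\ge f_\gamma(x)+\frac{1/\gamma-\tau}{2}\|w-P_\gamma(x)\|^2\qquad(w\in\mathcal C). \tag{2.2}
$$

### 2.2. The incremental methods

Let $x_0\in\mathcal C$. Epoch $k\ge0$ uses a stepsize $\mu_k$ and a permutation $\pi_k$ of $\{1,\dots,m\}$. It sets $x_{k,0}=x_k$, computes

$$
x_{k,t+1}=\operatorname*{argmin}_{y\in\mathcal C}\Big\{M_{\pi_k(t+1)}(y;x_{k,t})+\frac1{2\mu_k}\|y-x_{k,t}\|^2\Big\},\qquad 0\le t<m,
$$

and returns $x_{k+1}=x_{k,m}$. The model $M_i$ determines the method.

- **Subgradient:** $M_i(y;x)=f_i(x)+\langle g,y-x\rangle$, where $g\in\partial f_i(x)$ may depend on the indices drawn so far.
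- **Proximal point:** $M_i(y;x)=f_i(y)$.
- **Prox-linear:** $M_i(y;x)=h_i\big(c_i(x)+\nabla c_i(x)^\top(y-x)\big)$. Here $f_i=h_i\circ c_i$, with $h_i$ convex and Lipschitz and $\nabla c_i$ Lipschitz.

In the *cyclic order*, every $\pi_k$ is the identity. Under *random reshuffling*, the $\pi_k$ are independent and uniformly distributed.

## 3. Global convergence

### 3.1. Assumptions and stationarity measure

**Assumption 1.** Each $f_i:\mathbb R^n\to\mathbb R$ is $\tau$-weakly convex, and is $L$-Lipschitz on an open convex set $\mathcal Q\supseteq\mathcal C$. For the prox-linear method we also require, for $x,y\in\mathcal Q$, that $M_i(\cdot\,;x)$ is $L$-Lipschitz on $\mathcal Q$ and that $M_i(y;x)\le f_i(y)+\frac\tau2\|y-x\|^2$.

Except in Section 3.4, we take $\tau>0$ and put

$$
\lambda=\frac1{2\tau},\qquad \Theta(x)=\frac1\lambda\|x-P_\lambda(x)\|.
$$

A point is *$\varepsilon$-nearly stationary* if $\Theta(x)\le\varepsilon$. This is the measure used in [1, 4, 5].

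### 3.2. Auxiliary lemmas

**Lemma 1 (envelope estimates).**

(a) $\Theta$ is $(1/\lambda)$-Lipschitz.

(b) If $d$ is a unit feasible direction for $\mathcal C$ at $\hat x=P_\lambda(x)$, then $\Theta(x)\ge-f'(\hat x;d)$.

(c) If $u\in\mathcal C$, $0<\gamma\le\lambda$, $y=P_\gamma(u)$, and $\nu>0$, then
$$(1+\tau\nu)\|u-y\|^2-2\nu\big(f(u)-f(y)\big)\le(1-\nu/\gamma)\|u-y\|^2 .$$

(d) If $0\le\theta\le\lambda/2$, then $f_{\lambda-\theta}(x)\ge f_\lambda(x)+\frac\theta4\Theta^2(x)$.

*Proof.* (a) Let $a=x-x'$ and $b=P_\lambda(x)-P_\lambda(x')$. The optimality conditions and (2.1) give $\langle a-b,b\rangle\ge-\lambda\tau\|b\|^2=-\frac12\|b\|^2$. Hence $\|a-b\|\le\|a\|$.

(b) Optimality of $\hat x$ gives $f'(\hat x;d)+\langle\hat x-x,d\rangle/\lambda\ge0$.

(c) Taking $w=x=u$ in (2.2) gives $f(u)-f(y)\ge(1/\gamma-\tau/2)\|u-y\|^2$. Now use $2\tau\le1/\gamma$.

(d) Let $w\in\mathcal C$ and $\hat x=P_\lambda(x)$. By (2.2) and $\frac1{\lambda-\theta}\ge\frac1\lambda+\frac\theta{\lambda^2}$,

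$$
f(w)+\frac{\|w-x\|^2}{2(\lambda-\theta)}\ge f_\lambda(x)+\frac{\|w-\hat x\|^2}{4\lambda}+\frac{\theta\|w-x\|^2}{2\lambda^2}\ge f_\lambda(x)+\frac{\theta\|x-\hat x\|^2}{4\lambda^2}.
$$

The last step uses $\frac1{4\lambda}\ge\frac\theta{2\lambda^2}$. Minimize over $w$. ∎

*Remark.* The work [1] uses $\Theta_\gamma(x)=\|x-P_\gamma(x)\|/\gamma$ with $\gamma<\lambda$. Our upper bounds apply to $\Theta_\gamma$ after replacing $\tau$ by $1/(2\gamma)$. Our lower bounds apply because $\Theta\le2\Theta_\gamma$. Indeed, with $g=(x-P_\gamma(x))/\gamma$ we have $P_\lambda(x+(\lambda-\gamma)g)=P_\gamma(x)$. So $\Theta(x+(\lambda-\gamma)g)=\|g\|$, and Lemma 1(a) gives the claim.

For a stepsize $\mu$ with $\tau\mu<1$, define the *effective stepsize* $\nu=\mu/(1-\tau\mu)$ for the proximal point method and $\nu=\mu$ for the other two. The next estimate is a variant of those in [1, 4].

**Lemma 2 (one step).** If a step with component $i$ maps $x\in\mathcal C$ to $x^+$, then for all $y\in\mathcal C$,

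$$
\|x^+-y\|^2\le(1+\tau\nu)\|x-y\|^2-2\nu\big(f_i(x)-f_i(y)\big)+\nu^2L^2 .
$$

*Proof.* The model is $L$-Lipschitz and $M_i(x;x)=f_i(x)$. Therefore

$$
M_i(x^+;x)+\frac{\|x^+-x\|^2}{2\mu}\ge f_i(x)-\frac{\mu L^2}2.
$$

For the two convex models, the subproblem is $(1/\mu)$-strongly convex, so

$$
\|x^+-y\|^2\le\|x-y\|^2+2\mu\big(M_i(y;x)-f_i(x)\big)+\mu^2L^2 .
$$

It remains to use $M_i(y;x)\le f_i(y)+\frac\tau2\|y-x\|^2$. For the proximal point method the modulus is $1/\mu-\tau$, so the last display holds with its left side multiplied by $1-\tau\mu$. Divide by $1-\tau\mu$, and use $(1-\tau\mu)^{-1}=1+\tau\nu$ and $\mu\le\nu$. ∎

The difficulty with reshuffling is that the next index depends on the current iterate. The resulting bias in function value can be of order $\sqrt m\,\mu L^2$ [6]. We avoid it by evaluating $f$ at the *mean* of the iterate, where subgradients are deterministic.

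Fix an epoch $k$ of random reshuffling, and let $\mathbb E_k$ denote expectation conditional on the earlier epochs. For $0\le t\le m$, define

$$
u_t=\mathbb E_k\,x_{k,t}\in\mathcal C,\qquad V_t=\mathbb E_k\|x_{k,t}-u_t\|^2 .
$$

Thus $u_0=x_k$ and $V_0=0$.

**Lemma 3 (bias at the mean).** For $0\le t<m$ and $I=\pi_k(t+1)$,

$$
\mathbb E_k f_I(x_{k,t})\ge f(u_t)-L\sqrt{\frac{V_t}{m-t}}-\frac\tau2V_t .
$$

*Proof.* Fix $g_i\in\partial f_i(u_t)$ for each $i$, and let $\bar g$ be their average. Since $I$ is uniform, (2.1) gives

$$
\mathbb E_kf_I(x_{k,t})\ge f(u_t)+\mathbb E_k\langle g_I,x_{k,t}-u_t\rangle-\frac\tau2V_t .
$$

Let $R$ be the set of the $m-t$ indices not yet used, and let $\bar g_R$ be the average of $g_i$ over $R$. Condition on the first $t$ indices, and then use $\mathbb E_k(x_{k,t}-u_t)=0$. This yields

$$
\mathbb E_k\langle g_I,x_{k,t}-u_t\rangle=\mathbb E_k\langle\bar g_R-\bar g,\,x_{k,t}-u_t\rangle .
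$$

The set $R$ is uniform among the sets of its size. The variance formula for sampling without replacement (see, e.g., [9]) gives

$$
\mathbb E_k\|\bar g_R-\bar g\|^2=\frac{t}{(m-t)(m-1)}\cdot\frac1m\sum_{i=1}^m\|g_i-\bar g\|^2\le\frac{L^2}{m-t}.
$$

The Cauchy–Schwarz inequality completes the proof. ∎

Lemma 3 bounds the bias by the variance. Taking the mean as the comparison point in Lemma 2 bounds the variance by the bias. Together they control both.

**Lemma 4 (recursion for the mean).** There are $d_0,\dots,d_{m-1}\ge0$ such that, for all $y\in\mathcal C$,

$$
\|u_{t+1}-y\|^2\le(1+\tau\nu)\|u_t-y\|^2-2\nu\big(f(u_t)-f(y)\big)+d_t. \tag{3.1}
$$

Moreover, $B:=V_m+\sum_{t<m}d_t$ satisfies

$$
\max_tV_t\le B\le18\,e^{4\tau\nu m}\,m\nu^2L^2 . \tag{3.2}
$$

*Proof.* Put

$$
\omega_t=2\tau\nu V_t+2\nu L\sqrt{\frac{V_t}{m-t}}+\nu^2L^2,\qquad d_t=V_t+\omega_t-V_{t+1}.
$$

For fixed $y$ we have $\mathbb E_kf_I(y)=f(y)$ and $\mathbb E_k\|x_{k,t}-y\|^2=\|u_t-y\|^2+V_t$. Taking expectations in Lemma 2 and applying Lemma 3 therefore gives (3.1). The choice $y=u_t$ shows that $d_t\ge0$.

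Let $U_t=\sum_{j<t}\omega_j$. Then $V_t\le U_t\le U_m=B$, and so

$$
U_{t+1}\le(1+2\tau\nu)U_t+2\nu L\sqrt{\frac B{m-t}}+\nu^2L^2 .
$$

Set $\Gamma=e^{2\tau\nu m}\ge1$. Since $\sum_{t<m}(m-t)^{-1/2}\le2\sqrt m$, unrolling gives

$$
B\le\Gamma\big(4\nu L\sqrt{mB}+m\nu^2L^2\big).
$$

Writing $B=z^2m\nu^2L^2$ with $z\ge0$, we obtain $z^2\le\Gamma(4z+1)$. Hence $z\le(2+\sqrt5)\Gamma$, which proves (3.2). ∎

### 3.3. Convergence under random reshuffling

To obtain a guarantee at the end of an epoch, we let the envelope parameter decrease during the epoch.

**Proposition 1 (key recursion).** Suppose that Assumption 1 holds and $\mu_k\le1/(5\tau m)$. Under random reshuffling, each of the three methods satisfies

$$
\mathbb E_k\Big[f_\lambda(x_{k+1})+\frac{m\mu_k}4\Theta^2(x_{k+1})\Big]\le f_\lambda(x_k)+154\,\tau m\mu_k^2L^2 .
$$

*Proof.* We have $\mu_k\le\nu\le\frac54\mu_k$, so $m\nu\le\lambda/2$. Let $\gamma_t=\lambda-t\nu\in[\lambda/2,\lambda]$. Apply (3.1) with $y=P_{\gamma_t}(u_t)$. By Lemma 1(c),

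$$
\|u_{t+1}-y\|^2\le\frac{\gamma_{t+1}}{\gamma_t}\|u_t-y\|^2+d_t .
$$

Consequently,

$$
f_{\gamma_{t+1}}(u_{t+1})\le f(y)+\frac{\|u_{t+1}-y\|^2}{2\gamma_{t+1}}\le f_{\gamma_t}(u_t)+\frac{d_t}\lambda .
$$

Using $P_{\gamma_m}(u_m)$ as a trial point in the envelope at $x_{k+1}$ gives

$$
\mathbb E_kf_{\gamma_m}(x_{k+1})\le f_{\gamma_m}(u_m)+\frac{V_m}\lambda .
$$

Adding these inequalities, we get $\mathbb E_kf_{\lambda-m\nu}(x_{k+1})\le f_\lambda(x_k)+B/\lambda$. Since $4\tau\nu m\le1$, (3.2) yields

$$
B/\lambda\le36e\,\tau m\nu^2L^2\le154\,\tau m\mu_k^2L^2.
$$

Finally, apply Lemma 1(d) with $\theta=m\nu\ge m\mu_k$. ∎

The corresponding error term in [1] is of order $\tau m^2\mu_k^2L^2$.

**Theorem 1 (global convergence).** In the setting of Proposition 1, run $K$ epochs. Independently of the run, let $\tilde x$ equal $x_{k+1}$ with probability proportional to $\mu_k$, for $0\le k<K$.

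(a) If $\mu_k=\min\Big\{\frac1{5\tau m},\ \frac1{12L}\sqrt{\frac{\Delta}{\tau mK}}\Big\}$, then
$$\mathbb E\,\Theta^2(\tilde x)\le\frac{20\tau\Delta}K+100L\sqrt{\frac{\tau\Delta}{mK}} .$$

(b) If $\mu_k=\min\Big\{\frac1{5\tau m},\ \frac{\alpha}{\sqrt{m(k+1)}}\Big\}$ with $\alpha>0$, then
$$\mathbb E\,\Theta^2(\tilde x)\le\big(4\Delta+616\,\tau L^2\alpha^2(1+\log K)\big)\max\Big\{\frac{5\tau}K,\frac1{\alpha\sqrt{mK}}\Big\}.$$

*Proof.* Sum Proposition 1 over $k$, and use $f_\lambda(x_0)\le f(x_0)$ and $f_\lambda\ge f^\star$. This gives

$$
\mathbb E\,\Theta^2(\tilde x)\le\frac{4\Delta+616\,\tau L^2m\sum_k\mu_k^2}{m\sum_k\mu_k}.
$$

Part (a) follows by substitution, since $48+616/12<100$. For (b), use $\sum_k\mu_k\ge K\mu_{K-1}$ and $m\sum_k\mu_k^2\le\alpha^2(1+\log K)$. ∎

For $\varepsilon^2\le\tau\Delta$, part (a) gives the complexity (1.2). When $m\le L^2/\varepsilon^2$, this is $O(N_\varepsilon)$. The lower bound of [5], applied with $f_1=\dots=f_m$, shows that no first-order method does better in the parameter range quoted in Section 1.2.

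### 3.4. The convex case

Lemmas 2–4 remain valid for $\tau=0$, with $\nu=\mu$.

**Theorem 2 (convex components).** Suppose that Assumption 1 holds with $\tau=0$ and that (1.1) has a minimizer $x^\star$ with $\|x_0-x^\star\|\le D$. Run any of the three methods with random reshuffling and a constant stepsize $\mu$. Then $\bar x=\frac1{mK}\sum_{k<K}\sum_{t<m}x_{k,t}$ satisfies

$$
\mathbb Ef(\bar x)-f^\star\le\frac{D^2}{2\mu mK}+9\mu L^2+5\mu L^2\sqrt{\frac mK}.
$$

The best $\mu$ gives the rate $O\big(LD\,(m^{-1/4}K^{-3/4}+(mK)^{-1/2})\big)$.

*Proof.* Write $u_{k,t}$ for the means in epoch $k$, and $\bar u$ for their average over $k<K$ and $t<m$. By Lemma 4 with $y=x^\star$,

$$
\mathbb E_k\|x_{k+1}-x^\star\|^2\le\|x_k-x^\star\|^2-2\mu\sum_{t<m}\big(f(u_{k,t})-f^\star\big)+18m\mu^2L^2 .
$$

Summation and convexity give $\mathbb Ef(\bar u)-f^\star\le D^2/(2\mu mK)+9\mu L^2$.

The vectors $\frac1m\sum_{t<m}(x_{k,t}-u_{k,t})$ are martingale differences in $k$. By (3.2), their second moments are at most $18m\mu^2L^2$. Hence $\mathbb E\|\bar x-\bar u\|^2\le18m\mu^2L^2/K$. The claim follows because $f$ is $L$-Lipschitz. ∎

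For $L,D\asymp1$, the lower bound of [6] for the averaged subgradient method is $\Omega\big(\min\{1,\ \frac1{\mu mK}+\mu+\mu\sqrt{m/K}\}\big)$. Theorem 2 matches it term by term.

## 4. Matching lower bounds

Fix one of the three methods and stepsizes $\mu_k\in(0,\lambda]$. Number the steps consecutively as $j=1,\dots,N$. Let $\eta_j$ be the stepsize of step $j$, let $x^j$ be the resulting iterate, and put $T_j=\eta_1+\dots+\eta_j$, with $x^0=x_0$ and $T_0=0$. The *duration* of a set of steps is the sum of their stepsizes.

An instance is *admissible* if it satisfies Assumption 1 and $f(x_0)-f^\star\le\Delta$. In our instances each component is a smooth function plus a convex function. For the prox-linear method we put the smooth part into $c_i$, so that exactly this part is linearized.

### 4.1. Two constructions

The first construction keeps $\Theta$ large near prescribed times. It interpolates a function along a prescribed trajectory, as in the worst-case examples of Cartis, Gould, and Toint [13].

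**Lemma 5 (timed descent).** Let $\mathcal T\subset\mathbb R$ consist of $J$ points. There is a function $\varphi:\mathbb R\to\mathbb R$ with $\tau$-Lipschitz derivative,

$$
|\varphi'|\le2\varepsilon,\qquad\varphi(0)-\inf\varphi\le16J\varepsilon^2/\tau,
$$

and the following property. Add $\varphi(s)$ to every component, where $s$ is a new unconstrained variable started at $0$. Then $\Theta(x^j)\ge\varepsilon$ whenever $\operatorname{dist}(T_j,\mathcal T)\le\lambda$.

*Proof.* If $J=0$, take $\varphi=0$. Otherwise let

$$
g(T)=2\varepsilon\exp\big(-\tfrac\tau2\operatorname{dist}(T,\mathcal T)\big),\qquad g_j=g(T_j).
$$

Put $s_0=0$. Let $s_j=s_{j-1}+\eta_jg_j$ for the proximal point method, and $s_j=s_{j-1}+\eta_jg_{j-1}$ for the other two. Define $-\varphi'$ by linear interpolation of the points $(s_j,g_j)$. To the left of $0$, let it equal $g_0$. To the right of $s_N$, let it decrease with slope $-\tau$ to zero and then remain zero.

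Since $\tau\eta_j\le\frac12$,

$$
|g_j-g_{j-1}|\le(e^{\tau\eta_j/2}-1)\min\{g_{j-1},g_j\}\le\tau(s_j-s_{j-1}).
$$

So $\varphi'$ is $\tau$-Lipschitz, and the $s_j$ are exactly the iterates of the method. Moreover,

$$
\varphi(0)-\inf\varphi\le\sum_j\eta_j\max\{g_{j-1},g_j\}^2+\frac{g_N^2}{2\tau}\le e^{1/2}\int_{\mathbb R}g^2+\frac{2\varepsilon^2}\tau\le\frac{16J\varepsilon^2}\tau,
$$

because $\int g^2\le8J\varepsilon^2/\tau$.

Let $\hat s$ be the $s$-coordinate of $P_\lambda(x^j)$. Then $|\varphi'(\hat s)|=|s_j-\hat s|/\lambda\le\Theta(x^j)$. Hence

$$
g_j\le|\varphi'(\hat s)|+\tau|s_j-\hat s|\le\tfrac32\Theta(x^j).
$$

If $\operatorname{dist}(T_j,\mathcal T)\le\lambda$, then $g_j\ge2e^{-1/4}\varepsilon>\frac32\varepsilon$. ∎

The second construction is a thin wedge in which the components push the iterate uphill along the walls. Assume $\varepsilon\le L/160$, and put

$$
\kappa=80\varepsilon/L\le\tfrac12,\qquad Y=9\lambda\varepsilon,\qquad W=\{(y,z)\in\mathbb R^2:|z|\le\kappa y\}.
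$$

Let $a_i=\frac L2\lfloor m/2\rfloor/\lceil m/2\rceil$ for $i\le\lceil m/2\rceil$, and $a_i=-\frac L2$ otherwise. Then $\sum_ia_i=0$ and $L/4\le|a_i|\le L/2$. The *wedge instance* has components $2\varepsilon y-a_iz$, feasible set $W$, and initial point $(Y,0)$. Its objective is $2\varepsilon y$, and its initial gap is $9\varepsilon^2/\tau$.

The *sign* of a step is the sign of the $a_i$ that it uses. Let $\Sigma$ be a deterministic set of steps such that steps $j$ and $j+1$ have the same sign whenever $j\notin\Sigma$. Split the steps into consecutive *blocks*, closing a block as soon as its duration reaches $\lambda$. Every block has duration less than $2\lambda$, and every block but the last has duration at least $\lambda$. Call a block *crowded* if it contains at least $1/(4\kappa^2)$ elements of $\Sigma$.

**Lemma 6 (wedge).** In the wedge instance, $\Theta(x^j)\ge\varepsilon$ for all $j$, except possibly in blocks that directly follow a crowded block.

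*Proof.* All three methods map $(y,z)$ to the projection $(y^+,z^+)$ of $(y-2\varepsilon\eta,\,z+a_i\eta)$ onto $W$. Projection onto a closed convex cone does not decrease the inner product with any vector of the cone. Apply this to $(1,0)$ and to $(1,\sigma\kappa)$, where $\sigma=\operatorname{sign}a_i$. Since $\kappa|a_i|\ge20\varepsilon$, we get

$$
y^+\ge y-2\varepsilon\eta,\qquad y^++\sigma\kappa z^+\ge y+\sigma\kappa z+18\varepsilon\eta . \tag{4.1}
$$

Consider a block that is neither crowded nor last. It consists of at most $1+1/(4\kappa^2)\le1/(2\kappa^2)$ runs of constant sign. Suppose that $y<Y$ at its start and at all of its iterates. Then $\kappa|z|\le\kappa^2Y$ throughout. By (4.1), a run of duration $\theta$ raises $y$ by at least $18\varepsilon\theta-2\kappa^2Y$. So the block ends with $y\ge18\varepsilon\lambda-Y=Y$, a contradiction.

Thus $y\ge Y$ at some point of this block. By the first inequality in (4.1), $y\ge Y-8\varepsilon\lambda=\lambda\varepsilon$ throughout the next block. The same bound holds in the first block, which starts at $y=Y$.

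Now let $x=(y,z)$ with $y\ge\lambda\varepsilon$, and let $\hat x=(\hat y,\hat z)=P_\lambda(x)$. If $\hat x=0$, then $\Theta(x)\ge y/\lambda\ge\varepsilon$. Otherwise, Lemma 1(b) with $d=-\hat x/\|\hat x\|$ gives $\Theta(x)\ge2\varepsilon\hat y/\|\hat x\|\ge\varepsilon$. ∎

### 4.2. The lower bounds

**Theorem 3 (tightness).** Let $m\ge2$ and $0<\varepsilon\le\min\{L/160,\sqrt{\tau\Delta/18}\}$. Fix one of the three methods and any sequence of stepsizes in $(0,1/(2\tau)]$. In each case below there is an admissible instance of dimension at most three with the stated property.

(a) If $1\le K\le\tau\Delta/(32\varepsilon^2)$, then $\Theta(x_k)\ge\varepsilon$ for all $k\le K$ and all permutations.

(b) If $N\le10^{-6}N_\varepsilon$, then $\Theta(x^j)\ge\varepsilon$ for all $j\le N$ and all permutations.

(c) If $2K\le10^{-6}N_\varepsilon$, then $\Theta(x^j)\ge\varepsilon$ for all $j\le mK$ in the cyclic order.

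*Proof.* For (a), take $f_i=\varphi$ from Lemma 5 with $\mathcal T=\{T_0,T_m,\dots,T_{mK}\}$. Then $J\le2K$, so the initial gap is at most $\Delta$.

For (b), let $\Sigma$ contain all $N$ steps. For (c), let $\Sigma$ contain steps $\lceil m/2\rceil$ and $m$ of every epoch. In both cases $|\Sigma|\le10^{-6}N_\varepsilon$, and at most $4\kappa^2|\Sigma|$ blocks are crowded.

Let $\mathcal T$ consist of the midpoints in time of the blocks that follow a crowded block. Add the function $\varphi(s)$ of Lemma 5 to the wedge instance. The proximal map acts separately on $(y,z)$ and $s$, so Lemmas 5 and 6 give $\Theta(x^j)\ge\varepsilon$ for every $j$.

The component gradients are $\tau$-Lipschitz and have norm at most $4\varepsilon+L/2\le L$. The initial gap is at most

$$
\frac{9\varepsilon^2}\tau+\frac{64\kappa^2|\Sigma|\varepsilon^2}\tau\le0.5\Delta+0.41\Delta .
$$

Hence the instance is admissible. ∎

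Parts (a) and (b) show that both terms of (1.2) are necessary, and that no other rule for choosing permutations improves on random reshuffling. Part (c) shows that the complexity bound of [1] is tight for the cyclic order.

## 5. Complexity of the best inner iterate

Theorem 3(a) concerns only the ends of epochs. We now allow the method to return any inner iterate.

**Theorem 4 (inner iterates).** Fix one of the three methods, and let $\varepsilon\le L$.

(a) There is an absolute constant $c>0$ with the following property. Suppose that
$$\varepsilon\le cL,\qquad 2\le m\le\frac{c\,\tau\Delta L^3}{\varepsilon^5},\qquad1\le K\le\frac{c\,\tau\Delta}{\varepsilon^2\log m}.$$
Then for every constant stepsize $\mu\in(0,\lambda]$ there is an admissible instance on which $\Theta(x^j)\ge\varepsilon$ for all $j\le mK$ and all permutations.

(b) Conversely, on every admissible instance, random reshuffling with a suitable constant stepsize achieves $\frac1N\sum_{j<N}\mathbb E\,\Theta^2(x^j)\le\varepsilon^2$ in each of the following cases:

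- (i) $m\ge400L^2/\varepsilon^2$ and $N=m\Big\lceil\dfrac{56\,\tau\Delta}{\varepsilon^2\log\big(m\varepsilon^2/(144L^2)\big)}\Big\rceil$;
- (ii) $N=\lceil256N_\varepsilon\rceil$ and $m\ge8NL/\varepsilon$.

To interpret this, fix $L,\tau,\Delta$ and let $m\asymp\varepsilon^{-p}$ as $\varepsilon\to0$. By Theorems 1, 3(b), and 4, random reshuffling with the best constant stepsize in $(0,\lambda]$ produces a nearly stationary inner iterate after a worst-case number of steps of exact order

$$
\begin{cases}\varepsilon^{-4},&0\le p\le2,\\ m\varepsilon^{-2}/\log m,&2<p<5,\\ \varepsilon^{-4},&p>5.\end{cases}
$$

In the last regime, the method finishes early in its first epoch.

### 5.1. Proof of the upper bounds

*Case (i).* Put $a=\frac17\log\big(m\varepsilon^2/(144L^2)\big)$, and choose $\mu$ so that $\tau\nu m=a$. Then $\mu\le\nu\le\lambda$. Apply (3.1) with $y=P_\lambda(u_t)$. By Lemma 1(c),

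$$
f_\lambda(u_{t+1})\le f_\lambda(u_t)-\frac\nu2\Theta^2(u_t)+\tau d_t.
$$

Also $\mathbb E_kf_\lambda(x_{k+1})\le f_\lambda(u_m)+\tau V_m$. Hence

$$
\mathbb E_kf_\lambda(x_{k+1})\le f_\lambda(x_k)-\frac\nu2\sum_{t<m}\Theta^2(u_t)+\tau B .
$$

Lemma 1(a) gives $\mathbb E_k\Theta^2(x_{k,t})\le2\Theta^2(u_t)+8\tau^2B$. Summing over $K=N/m$ epochs and using (3.2), we obtain

$$
\frac1N\sum_{j<N}\mathbb E\,\Theta^2(x^j)\le\frac{4\tau\Delta}{aK}+\frac{72\,a(1+2a)e^{4a}L^2}m\le\frac{\varepsilon^2}2+\frac{72e^{7a}L^2}m=\varepsilon^2 .
$$

*Case (ii).* Choose $\mu$ so that $\nu=\varepsilon^2/(16\tau L^2)$. All $N$ steps lie in the first epoch. Condition on the first $j<N$ indices, and let $y=P_\lambda(x^j)$.

The numbers $f_i(x^j)-f_i(y)$ have absolute value at most $L\lambda\Theta(x^j)$. So their average over the unused indices differs from their overall average by at most $2(j/m)L\lambda\Theta(x^j)$. By Lemma 2 and Lemma 1(c), the conditional expectation of $f_\lambda(x^{j+1})-f_\lambda(x^j)$ is at most

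$$
-\frac\nu2\Theta^2(x^j)+\frac{2\nu NL}m\Theta(x^j)+\tau\nu^2L^2\le-\frac\nu4\Theta^2(x^j)+4\nu\Big(\frac{NL}m\Big)^2+\tau\nu^2L^2 .
$$

Therefore

$$
\frac1N\sum_{j<N}\mathbb E\,\Theta^2(x^j)\le\frac{4\Delta}{\nu N}+16\Big(\frac{NL}m\Big)^2+4\tau\nu L^2\le\frac34\varepsilon^2 .\qquad∎
$$

### 5.2. Proof of the lower bound

Throughout, $c$ is sufficiently small. The hypotheses imply $\log m\le c\tau\Delta/\varepsilon^2$.

If $\tau\mu\ge4\kappa^2$, then every block has fewer than $2\lambda/\mu\le1/(4\kappa^2)$ steps. No block is crowded, so the wedge instance suffices.

If $\tau\mu m\le800\log m$, apply Lemma 5 with points spaced $2\lambda$ apart so as to cover $[0,\mu mK]$. This needs $J\le800K\log m+1$ points, so the initial gap is at most $\Delta$.

From now on, assume

$$
\tau\mu<4\kappa^2,\qquad\tau\mu m>800\log m . \tag{5.1}
$$

In particular, $m\ge1000$. The instance will record the set $S$ of indices used early in an epoch, and make a coordinate $v_S$ slightly positive. Negative curvature then amplifies $v_S$. The only components that would push it back are those in $S$, and they have already been used.

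**Step 1: the instance.** Put

$$
\rho=\mu\varepsilon,\quad\delta=\frac{\tau\rho}{100},\quad r_1=\Big\lfloor\frac m4\Big\rfloor,\quad r_2=\Big\lceil\frac{12\varepsilon m}L\Big\rceil,\quad q=1+\Big\lceil\frac{8\log m}{\tau\mu}\Big\rceil,\quad A_r=\frac{3\varepsilon m}r .
$$

For $\varepsilon\le L/1000$, (5.1) gives

$$
r_2+q\le0.022m+3\le m/30,\qquad A_{r_1}\le15\varepsilon\le L/4,\qquad A_{r_2}\le L/4 .
$$

The variables are $w\in[0,\rho K]^m$ and four nonnegative vectors $v^{r,b}$, where $r\in\{r_1,r_2\}$ and $b\in\{0,1\}$. The coordinates of $v^{r,b}$ are indexed by the $r$-element subsets $S$ of $\{1,\dots,m\}$. All variables start at zero.

Define $H$ on $[0,\infty)$ by $H(0)=0$ and $H'(\xi)=\min\{\tau\xi/2,\varepsilon\}$. For $z\in\mathbb R^m$, let $\beta(z)=[1-4\|z\|^2]_+^2$. Let $\iota=1$ for the proximal point method and $\iota=0$ otherwise. The components are

$$
f_i=-\varepsilon w_i+\sum_{r,b}\Big(A_r\big\|\big([v_S^{r,b}]_+\big)_{S\ni i}\big\|-H(\|v^{r,b}\|)\Big)-G_i,
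$$

where

$$
G_i=\delta\rho\sum_r\sum_{k<K}\sum_{|S|=r}\beta\Big(\frac w\rho-k\mathbf 1-\mathbf 1_S-\iota e_i\Big)\sin\frac{v_S^{r,\,k\bmod2}}\rho .
$$

Here $\mathbf 1$ is the all-ones vector, $\mathbf 1_S$ is the indicator vector of $S$, and $e_i$ is a coordinate vector.

We check Assumption 1. We have $0\le\beta\le1$ and $\|\nabla\beta\|\le4$, and $\nabla\beta$ is $32$-Lipschitz. The bumps in $G_i$ have radius $\frac12$ and distinct integer centers, so they do not overlap. Hence $\|\nabla G_i\|\le5\delta\le\varepsilon$, and $\nabla G_i$ has Lipschitz constant at most $41\delta/\rho\le\tau/2$. The gradient of $H(\|\cdot\|)$ is bounded by $\varepsilon$ and is $(\tau/2)$-Lipschitz.

Thus $f_i$ is the sum of a convex $(L/2)$-Lipschitz function and a smooth function whose gradient is $\tau$-Lipschitz and bounded by $4\varepsilon$. Assumption 1 holds for all three methods. It still holds after adding a function $\varphi(s)$ from Lemma 5.

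**Step 2: the gap and the stationarity measure.** For nonzero $v=v^{r,b}\ge0$, the averaged penalty satisfies

$$
\frac{A_r}m\sum_{i=1}^m\|(v_S)_{S\ni i}\|\ge\frac{A_r}m\sum_{i=1}^m\frac{\|(v_S)_{S\ni i}\|^2}{\|v\|}=3\varepsilon\|v\|. \tag{5.2}
$$

Since $H(\|v\|)\le\varepsilon\|v\|$ and $f(0)=0$, the initial gap is at most $\varepsilon\rho K+\delta\rho\le K\varepsilon^2/\tau$.

We claim that for every $r$ and $b$,

$$
\Theta(x)\ge\min\{\varepsilon,\ \|v^{r,b}\|/\lambda\}. \tag{5.3}
$$

Let $\hat v$ be the corresponding part of $P_\lambda(x)$. If $\hat v=0$, the claim is immediate. Otherwise, moving this part in the direction $-\hat v/\|\hat v\|$ is feasible. By (5.2) and the homogeneity of the penalty, the directional derivative of $f$ is at most $-3\varepsilon+\varepsilon+\delta\le-\varepsilon$. Lemma 1(b) now gives (5.3).

**Step 3: the updates.** Let $S_t$ be the set of the first $t$ indices of epoch $k$. We claim that after these $t$ steps,

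$$
w=\rho(k\mathbf 1+\mathbf 1_{S_t}).
$$

Since $\nabla\beta$ vanishes on $\mathbb Z^m$, we have $\nabla_wG_i=0$ whenever $w\in\rho\mathbb Z^m$, for every value of the other variables. The subgradient and prox-linear steps therefore give $w^+=w+\rho e_i$. For the proximal point method, fix $w^+=w+\rho e_i$ and minimize the subproblem over the other variables. The resulting point satisfies the optimality conditions of the whole strongly convex subproblem, so it is the next iterate. This proves the claim.

By the choice of $\iota$, all three methods evaluate the bumps at the same arguments. So $G_i$ acts only at step $r+1$ of an epoch $k$, for $r\in\{r_1,r_2\}$, and only on coordinate $S_r$ of $v^{r,\,k\bmod2}$. Call this the *seed step* of that vector. Its index $i$ is not in $S_r$.

Suppose that $v^{r,b}=\xi e_S$ with $\xi\ge0$, where $S=S_r$ if the step is a seed step for this vector. Then the next value is $\xi^+e_S$, where

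$$
\xi^+=\Big[\xi+\mu H'(\tilde\xi)-\mu A_r\mathbb 1_{\{i\in S\}}+\mu\delta\cos(\tilde\xi/\rho)\,\mathbb 1_{\{\text{seed step}\}}\Big]_+ . \tag{5.4}
$$

Here $\tilde\xi=\xi^+$ for the proximal point method and $\tilde\xi=\xi$ otherwise.

For the proximal point and prox-linear methods, (5.4) is the optimality condition of the subproblem. In the implicit case its right side is a contraction in $\tilde\xi$, so the solution is unique. For the subgradient method, every subgradient of the penalty is nonnegative and supported on the sets containing $i$. The projection therefore keeps at zero every zero coordinate that is not being seeded, and (5.4) holds for any choice of subgradient. In particular, a zero vector stays zero until its next seed step.

**Step 4: growth and reset.** Suppose that $v^{r,b}=0$ at the start of an epoch $k\equiv b\pmod2$, and let $S=S_r$.

The seed step gives $\mu\delta/2\le\xi\le2\mu\delta$. This is clear when $\tilde\xi=0$. In the implicit case, (5.4) gives $\xi\le\xi/4+\mu\delta$. Hence $\xi\le2\mu\delta\le\rho$, and so $\cos(\xi/\rho)\ge\frac12$.

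All later indices of the epoch lie outside $S$, so

$$
\xi+\mu H'(\xi)\le\xi^+\le\xi+\mu\varepsilon .
$$

Until $\xi$ reaches $4\lambda\varepsilon$, each step multiplies it by at least $1+\tau\mu/2\ge e^{\tau\mu/4}$. By (5.1),

$$
\frac{4\lambda\varepsilon}{\mu\delta/2}=\frac{400}{(\tau\mu)^2}\le m^2\le e^{(q-1)\tau\mu/4}.
$$

It follows that

$$
\xi\ge4\lambda\varepsilon\quad\text{at }x_{k,t}\text{ for }r+q\le t\le m. \tag{5.5}
$$

From then on, each step of the epoch adds $\mu\varepsilon$. For $r=r_1$ we have $m-r_1-q\ge m/2$, so the epoch ends with $\xi\ge4\lambda\varepsilon+\mu\varepsilon m/2$.

In epoch $k+1$ this vector has no seed step, and each step lowers $\xi$ by at most $\mu A_r$. Since $A_{r_1}\le15\varepsilon$,

$$
\xi\ge4\lambda\varepsilon\quad\text{at }x_{k+1,t}\text{ for }0\le t\le m/30,\text{ if }r=r_1. \tag{5.6}
$$

For either value of $r$, epoch $k$ ends with $\xi\le\mu\varepsilon m$. If $\xi$ stayed positive throughout epoch $k+1$, then by (5.4) its final value would be at most $2\mu\varepsilon m-r\mu A_r<0$. So $\xi$ reaches zero during that epoch, and it is still zero at the start of epoch $k+2$. By induction, (5.5) and (5.6) hold throughout the $K$ epochs.

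**Step 5: conclusion.** By (5.3) and (5.5) with $r=r_2$, we have $\Theta(x_{k,t})\ge\varepsilon$ whenever $t\ge r_2+q$. By (5.6), the same holds whenever $k\ge1$ and $t\le m/30$. Since $r_2+q\le m/30$, only the first $r_2+q$ iterates of epoch $0$ remain.

We cover these with Lemma 5. By (5.1), the number of points needed is

$$
J\le\tau\mu(r_2+q)+1\le\frac{48\kappa^2\varepsilon m}L+8\log m+3 .
$$

Recall that $\kappa=80\varepsilon/L$. The hypotheses then bound $K+16J$ by an absolute constant times $c\tau\Delta/\varepsilon^2$. So the total initial gap, which is at most $(K+16J)\varepsilon^2/\tau$, does not exceed $\Delta$ when $c$ is small. ∎

## 6. Conclusion

We determined the worst-case complexity of three incremental methods for weakly convex finite sums. Measured at the ends of epochs, it is of order $mN_\varepsilon$ in the cyclic order and $N_\varepsilon+m\tau\Delta/\varepsilon^2$ under random reshuffling. The upper bound comes from following the conditional mean of the iterates, and the same argument gives the tight averaged rate for convex components.

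Our lower bounds concern these three methods with stepsizes that are fixed in advance and at most $1/(2\tau)$. Theorem 4(a) further assumes a constant stepsize and uses a dimension exponential in $m$. We have not determined the complexity when one random permutation is reused in every epoch, or the effect of reshuffling on the local linear rate that [1] proves under sharpness.
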